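\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\num}{\operatorname{num}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The domain of convergence of Bernstein polynomials}
\author{Claude}
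\date{Autonomous unpublished manuscript}

\begin{abstract}
Kantorovich and Bernstein showed that the Bernstein polynomials of a function $f$ on $[0,1]$ converge at a complex point $z$ if $f$ continues analytically over a certain loop with vertex $z$. We prove the converse for every real continuous $f$, with no assumption on its smoothness or on the nature of its singularities. This determines the interior of the set of convergence in $\C\setminus[0,1]$. More generally, we obtain a formula of Cauchy--Hadamard type: outside a set of capacity zero, the exponential growth rate of the polynomials is determined by the first level curve of an explicit potential across which $f$ cannot be continued. The main ingredient is a rigidity theorem, which says that a continuous function is smooth if its samples on all the grids $n^{-1}\Z$ have a common spectral gap. Its proof uses correlations of multiplicative functions and Wiener's lemma on the multiplicative group of the rationals.
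\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We study where in the complex plane the Bernstein polynomials
\begin{equation}\label{eq:Bn}
B_nf(z)=\sum_{k=0}^n f\Big(\frac kn\Big)\binom nk z^k(1-z)^{n-k}
\end{equation}
of a continuous function $f:[0,1]\to\R$ converge, and how fast they grow elsewhere.

On $[0,1]$, the polynomials converge uniformly to $f$. At any other point, the absolute values of the weights in~\eqref{eq:Bn} add up to $(|z|+|1-z|)^n$, which is exponentially large, so convergence depends on cancellation. That analyticity produces such cancellation was discovered by Wright~\cite{wright} and Kantorovich~\cite{kantorovich}. Kantorovich proved convergence inside any ellipse with foci $0$ and $1$ in which $f$ is holomorphic. For functions that are analytic only on a part of $[0,1]$, he found regions of convergence bounded by lemniscates. Bernstein~\cite{bernstein36,bernstein43} then associated a loop with each point $z$, and proved convergence at $z$ when $f$ is holomorphic on and inside this loop. An account of this theory can be found in~\cite[Chapter~IV]{lorentz}.

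These are sufficient conditions, and they leave the question of whether analyticity is the \emph{only} possible source of cancellation. For special singularities, such as poles or the corners of a piecewise linear function, one can prove divergence by computing the asymptotics of $B_nf$. The piecewise linear case has also been studied in connection with the zeros of $B_nf$; see~\cite{novikov,TTS}. As far as we know, no converse has been available for general continuous functions. It does not even seem to have been known whether the Bernstein polynomials of a nowhere differentiable function can converge on a disk.

The difficulty is that $B_nf$ depends only on the values $f(k/n)$. The grids for $n$ and $n+1$ have only their endpoints in common, and continuity gives no quantitative relation between the two sets of values. Thus each degree has many new values at its disposal, and these might be arranged so that they cancel. For Riemann sums this does happen; see Remark~\ref{rem:davenport}. We show that it cannot happen for Bernstein polynomials. Our results are the following.
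\begin{itemize}
\item If $B_nf$ converges near a point $z\notin[0,1]$, then $f$ continues holomorphically to the inside of the loop of $z$. Hence Bernstein's condition describes the exact domain of convergence.
\item For every continuous $f$, we compute $\limsup n^{-1}\log^+|B_nf(z)|$ at all $z$ outside a set of capacity zero.
\item If $f$ is nowhere analytic, then the trivial bound $(|z|+|1-z|)^n$ gives the true exponential rate outside a set of capacity zero.
\item A continuous function whose samples have a spectral gap at every sampling rate is smooth, however narrow the gap is.
\end{itemize}

The last statement is the basis for the others. Its proof uses the one exact relation between different grids, which is divisibility. Seen from a rational point, the grids passing through it are dilates of each other by rational numbers. This leads to the question of whether a completely multiplicative function of modulus one can have a spectral gap, which we answer using work of Tao~\cite{tao}, Tao--Ter\"av\"ainen~\cite{TT} and Klurman~\cite{klurman}. Wiener's lemma turns the answer into an estimate for certain increments of the function, and a Diophantine argument joins any two nearby points by such increments.

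The results are stated in Section~\ref{sec:main} and illustrated in Section~\ref{sec:examples}. Sections~\ref{sec:smooth} and~\ref{sec:analytic} contain the proofs of the rigidity theorem and of its analytic version. In Section~\ref{sec:growth}, we deduce the results on growth and convergence by means of potential theory.

\section{Main results}\label{sec:main}

Throughout, $f:[0,1]\to\R$ is continuous and $e(\theta)=\ee^{2\pi i\theta}$. The letters $c,C$ denote positive constants that may change from line to line. A property holds \emph{quasi-everywhere} if it holds outside a set of logarithmic capacity zero. Such a set has Hausdorff dimension zero.

\subsection{Loops and notation}
Let $u(t)=\int_0^1\log|t-s|\,\dd s$. For $z\in\C\setminus[0,1]$, put
\begin{equation}\label{eq:phi}
\zeta=\log\frac z{z-1},\qquad
\varphi_z(t)=u(t)+1-\Re(\zeta t)-\log|z-1|,\qquad t\in\C.
\end{equation}
The logarithm is the principal one, so that $\zeta\ne0$ and $|\Im\zeta|<\pi$. The function $\varphi_z$ is continuous and subharmonic. Outside $[0,1]$ it is harmonic, with
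\begin{equation}\label{eq:grad}
(\partial_x-i\partial_y)\varphi_z(t)=\log\frac t{t-1}-\zeta,\qquad t=x+iy.
\end{equation}
Its only critical point there is a simple saddle at $t=z$, where $\varphi_z(z)=0$. On the segment,
\begin{equation}\label{eq:phireal}
\varphi_z(x)=x\log\frac x{|z|}+(1-x)\log\frac{1-x}{|1-z|},\qquad 0\le x\le 1.
\end{equation}
This restriction is strictly convex. It attains its minimum $-V(z)<0$ at the point $x_z$, where
\[
x_z=\frac{|z|}{|z|+|1-z|},\qquad V(z)=\log(|z|+|1-z|).
\]

\begin{definition}
For $0\le\lambda<V(z)$, let $L_z(\lambda)$ be the connected component of $\{\varphi_z<-\lambda\}$ containing $x_z$, and let $L_z(V(z))=\varnothing$. We call $L_z\coloneqq L_z(0)$ the \emph{loop} of $z$.
\end{definition}

The loop is a bounded domain with a right-angled corner at $z$. It is enclosed by Bernstein's curve $|(t/z)^t((1-t)/(1-z))^{1-t}|=1$.

We say that $f$ \emph{extends} to an open set $D$ if some holomorphic function on $D$ agrees with $f$ on $D\cap[0,1]$. The extension will also be called $f$. Define
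\[
\lambda_f(z)=\min\{\lambda\in[0,V(z)]:\ f\text{ extends to }L_z(\lambda)\}.
\]
The minimum exists because $L_z(\lambda)=\bigcup_{\mu>\lambda}L_z(\mu)$.

\subsection{Growth and convergence}
The number $\lambda_f(z)$ records how far $f$ can be continued, as the radius of convergence does for a power series. The next theorem is the corresponding Cauchy--Hadamard formula.

\begin{theorem}[Main Theorem]\label{theo:main}
For every continuous $f:[0,1]\to\R$ and every $z\in\C\setminus[0,1]$,
\begin{equation}\label{eq:main}
\limsup_{n\to\infty}\frac1n\log^+|B_nf(z)|\le\lambda_f(z),
\end{equation}
and equality holds quasi-everywhere.
\end{theorem}

\begin{corollary}\label{cor:domain}
For an open set $\Omega\subset\C\setminus[0,1]$, the following are equivalent.
\begin{itemize}
\item[(i)] The sequence $B_nf(z)$ converges for every $z\in\Omega$.
\item[(ii)] We have $\limsup_{n\to\infty}|B_nf(z)|^{1/n}\le1$ for every $z\in\Omega$.
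\item[(iii)] The function $f$ extends to the loop $L_z$ for every $z\in\Omega$.
\end{itemize}
\end{corollary}

The inequality~\eqref{eq:main} and the implication (iii)$\Rightarrow$(i) belong to the method of Kantorovich and Bernstein, and we prove them only for completeness. The equality in~\eqref{eq:main} and the implication (ii)$\Rightarrow$(iii) are the new statements.

\subsection{Spectral gaps of the samples}
The proof of Theorem~\ref{theo:main} rests on two regularity results.

\begin{theorem}\label{theo:smooth}
Let $g:\R\to\R$ be continuous with compact support, and let $I\subset\R/\Z$ be a non-empty open interval. Suppose that, for every $A>0$,
\begin{equation}\label{eq:gap}
\sup_{\theta\in I}\Big|\sum_{k\in\Z}g\Big(\frac kn\Big)e(-k\theta)\Big|=O(n^{-A}),\qquad n\to\infty.
\end{equation}
Then $g\in C^\infty(\R)$.
\end{theorem}

\begin{remark}\label{rem:davenport}
The interval $I$ cannot be replaced by a point. Let $\mu$ be the M\"obius function. The series $\sum_{m\ge1}\mu(m)m^{-1}\cos(2\pi mx)$ converges uniformly, vanishes at $0$ and $1$, and has all its equidistant Riemann sums equal to zero; see~\cite{davenport,BC}. Its restriction to $[0,1]$, extended by zero, satisfies~\eqref{eq:gap} at $\theta=0$ and is not smooth.
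\end{remark}

For the analytic version, write
\[
\Phi_n(w)=\sum_{k=0}^n f\Big(\frac kn\Big)\binom nk w^k,\qquad\text{so that}\qquad B_nf(z)=(1-z)^n\,\Phi_n\Big(\frac z{1-z}\Big).
\]

\begin{theorem}\label{theo:analytic}
Suppose that, for some $c>0$, we have $|\Phi_n(w)|\le\ee^{-cn}(1+|w|)^n$ for all large $n$ and all $w$ in a neighborhood of a point $w_0\in\C\setminus\{0\}$. Then $f$ is real analytic at $a=|w_0|/(1+|w_0|)$.
\end{theorem}

\section{Examples}\label{sec:examples}

\subsection{Nowhere analytic functions}
If $f$ is analytic at no point of $(0,1)$, then $\lambda_f=V$. Hence
\[
\limsup_{n\to\infty}|B_nf(z)|^{1/n}=|z|+|1-z|\qquad\text{quasi-everywhere in }\C\setminus[0,1].
\]
The rate is the same for nowhere differentiable functions as for nowhere analytic functions of class $C^\infty$.

\subsection{Kantorovich's lemniscates}
Let $0<a<b<1$. Suppose that $f$ agrees on $(a,b)$ with an entire function and is not analytic at $a$ or at $b$. If $a<x_z<b$, then $f$ extends to $L_z(\lambda)$ exactly when this set contains neither $a$ nor $b$. By~\eqref{eq:phireal},
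\[
\ee^{\lambda_f(z)}=\max\Big\{1,\ \frac{|z|^a|1-z|^{1-a}}{a^a(1-a)^{1-a}},\ \frac{|z|^b|1-z|^{1-b}}{b^b(1-b)^{1-b}}\Big\}.
\]
So no choice of $f$ outside $(a,b)$ that keeps $a$ and $b$ singular can enlarge the region of convergence within $\{a<x_z<b\}$.

\subsection{Boundedness on the real line}
If $|z|>1$ and $|1-z|>1$, then $\varphi_z<0$ on $[0,1]$, so $L_z\supset[0,1]$. In particular, suppose that the sequence $B_nf(x)$ is bounded for each $x$ in a subset of $(2,\infty)$ of positive measure. Then $f$ is analytic on the closed interval $[0,1]$.

\section{Proof of Theorem~\ref{theo:smooth}}\label{sec:smooth}

Since $g$ is real, \eqref{eq:gap} also holds on $-I$. We may therefore assume that it holds on
\begin{equation}\label{eq:J}
J=(\theta_1,\theta_2)\cup(-\theta_2,-\theta_1),\qquad 0<\theta_1<\theta_2<\tfrac12.
\end{equation}
Let $\cT$ be the space of rapidly decreasing sequences $\psi:\Z\to\C$ whose Fourier series $\sum_j\psi(j)e(j\theta)$ is supported in $J$. This space is invariant under shifts and reflection, and $\sum_j\psi(j)p(j)=0$ for every $\psi\in\cT$ and every polynomial $p$. By~\eqref{eq:gap},
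\begin{equation}\label{eq:gap2}
\sup_{k\in\Z}\Big|\sum_j\psi(j)\,g\Big(\frac{k+j}n\Big)\Big|=O(n^{-A})\qquad\text{for all }\psi\in\cT,\ A>0.
\end{equation}
We say that a sequence $(a_j)_{j\in\Z}$ of polynomial growth \emph{has a gap} if $\sum_j\psi(j)a_j=0$ for all $\psi\in\cT$. Equivalently, the distribution $\sum_ja_je(-j\theta)$ vanishes on $J$.

\subsection{Multiplicative sequences have no gap}

\begin{lemma}\label{lem:power}
Let $a_j=(c_\pm+d_\pm\log|j|)\,|j|^s$ for $\pm j>0$, where $s,c_\pm,d_\pm,a_0\in\C$ are arbitrary. If $(a_j)$ has a gap, then it is the restriction of a polynomial to $\Z$.
\end{lemma}

\begin{proof}
The polylogarithm $\sum_{j\ge1}j^sw^j$ and its derivative in $s$ continue holomorphically to $w\in\C\setminus[1,\infty)$. Hence $\sum_ja_je(-j\theta)$ is real analytic on $(0,1)$. If it vanishes on $J$, it is supported at $\theta=0$, and its coefficients are given by a polynomial.
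\end{proof}

We need two known results about completely multiplicative functions $\chi:\N\to\C$ with $|\chi|=1$. The first is the structure theorem of Tao and Ter\"av\"ainen~\cite[Theorem~1.2]{TT}, applied to the pair $\chi,\overline\chi$.

\begin{theorem}[Tao--Ter\"av\"ainen]\label{theo:TT}
Suppose that $x_m\to\infty$ and that the limits
\begin{equation}\label{eq:gamma}
\gamma(a)=\lim_{m\to\infty}\frac1{\log x_m}\sum_{|a|<n\le x_m}\frac{\chi(n+a)\overline{\chi(n)}}n,\qquad a\in\Z,
\end{equation}
exist. Then $\gamma$ is a uniform limit of periodic sequences $\gamma_i$ such that $\gamma_i(ab)=\gamma_i(a)$ whenever $b$ is coprime to the period of $\gamma_i$.
\end{theorem}

The second is Klurman's solution of K\'atai's conjecture, in its logarithmic form.

\begin{theorem}[Klurman]\label{theo:klurman}
If $\sum_{n\le x}|\chi(n+1)-\chi(n)|^2/n=o(\log x)$, then $\chi(n)=n^{i\tau}$ for some $\tau\in\R$.
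\end{theorem}

This is stated in~\cite[Theorem~1.8]{klurman} under the hypothesis $\sum_{n\le x}|\chi(n+1)-\chi(n)|=o(x)$, so let us recall why that hypothesis follows from ours. The logarithmic mean of $\chi(n)\overline{\chi(n+1)}$ is $1$. By Tao's theorem~\cite[Theorem~1.3]{tao}, there is a constant $C$ such that, for every large $x$, some Dirichlet character $\chi'$ of modulus at most $C$ and some $|t|\le Cx$ satisfy
\[
\sum_{p\le x}\frac{1-\Re\big(\chi(p)\overline{\chi'(p)}p^{-it}\big)}p\le C.
\]
By a lemma of Elliott, in the form~\cite[Lemma~2.3]{KM}, the sum over all primes is then finite for a single pair $(\chi',t)$. For such $\chi$, the product formula~\cite[Theorem~1.5]{klurman} shows that $\chi(n)\overline{\chi(n+1)}$ has an ordinary mean value. This mean must equal the logarithmic one, which is $1$.

\begin{lemma}\label{lem:mult}
Let $\chi$ be a unitary character of the discrete multiplicative group $\Q^*$, and put $\chi(0)=0$. Then $(\chi(j))_{j\in\Z}$ has no gap.
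\end{lemma}

\begin{proof}
Suppose that it has a gap. Let $x_m\to\infty$ be any sequence along which the limits~\eqref{eq:gamma} exist. By Herglotz's theorem, $\gamma(a)=\int e(a\theta)\,\dd\sigma(\theta)$ for a probability measure $\sigma$ on $\R/\Z$. For $\psi\in\cT$, we average the identity $|\sum_j\psi(j)\chi(n+j)|^2=0$ over $n$ and obtain $\int|\sum_j\psi(j)e(j\theta)|^2\,\dd\sigma=0$. Hence $\sigma(J)=0$.

By Theorem~\ref{theo:TT}, $\gamma$ is a uniform limit of periodic sequences, so $\sigma$ is carried by $\Q/\Z$. The mass $\sigma(\{b/q\})$ is the mean value of $\gamma(a)e(-ab/q)$. By the invariance of the $\gamma_i$, it is the same for all $b$ coprime to $q$. For every large $q$, some reduced fraction $b/q$ lies in $J$. Thus $\sigma$ is carried by $Q^{-1}\Z/\Z$ for an integer $Q$ depending only on $J$, and $\gamma(Q)=1$.

Since $(x_m)$ was arbitrary, $\sum_{n\le x}|\chi(n+Q)-\chi(n)|^2/n=o(\log x)$. Restricting the sum to multiples of $Q$ gives the hypothesis of Theorem~\ref{theo:klurman}, so $\chi(j)=\chi(\pm1)|j|^{i\tau}$ for $\pm j>0$. By Lemma~\ref{lem:power}, $\chi(j)$ is a polynomial in $j$. It is bounded and hence constant, which contradicts $\chi(0)=0$.
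\end{proof}

\subsection{Wiener's lemma}
For $a\in\Q^*$, let $\num(a)$ be the absolute value of the numerator of $a$ in lowest terms.

\begin{lemma}\label{lem:wiener}
There exist $\eta>0$, sequences $\psi_1,\dots,\psi_\ell\in\cT$ and functions $v_1,\dots,v_\ell:\Q^*\to\C$ with $\sum_a|v_i(a)|\num(a)^\eta<\infty$ such that every bounded $G:\Q^*\to\C$ satisfies
\begin{equation}\label{eq:wiener}
G(1)=\sum_{i=1}^\ell\sum_{a\in\Q^*}v_i(a)\sum_{j\ne0}\psi_i(j)\,G(aj).
\end{equation}
\end{lemma}

\begin{proof}
Restrict each $\psi\in\cT$ to $\Z\setminus\{0\}$ and regard it as an element of the convolution algebra $\ell^1(\Q^*)$. The maximal ideals of this algebra correspond to the unitary characters of $\Q^*$. By Lemma~\ref{lem:mult}, no maximal ideal contains all of $\cT$. Hence the ideal generated by $\cT$ contains the unit $\delta_1$. By approximation, there are $\psi_1,\dots,\psi_\ell\in\cT$ and finitely supported $v_i'$ such that $r=\delta_1-\sum_iv_i'*\psi_i$ has norm less than $1/2$.

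The weight $\num(a)^\eta$ is submultiplicative, and the $\psi_i$ decrease rapidly. By dominated convergence, the weighted $\ell^1$ norm of $r$ is less than $1$ for small $\eta>0$. The functions $v_i=v_i'*\sum_{k\ge0}r^{*k}$ then have finite weighted norm and satisfy $\sum_iv_i*\psi_i=\delta_1$. Pairing this identity with $G$ gives~\eqref{eq:wiener}.
\end{proof}

\subsection{A modulus of continuity}
Fix the objects of Lemma~\ref{lem:wiener}. For a bounded function $h$ on $\R$, put
\[
d_n(h)=\max_{i,\pm}\ \sup_{k\in\Z}\Big|\sum_j\psi_i(j)\,h\Big(\frac{k\pm j}n\Big)\Big|.
\]

\begin{proposition}\label{prop:modulus}
There is a bounded non-decreasing function $\omega$, depending only on $J$ and satisfying $\omega(0+)=0$, with the following property. Let $N\in\N$, and let $h$ be uniformly continuous, with $\|h\|_\infty\le1$ and $d_n(h)\le N/n$ for all $n\ge N$. Then
\[
|h(x)-h(x')|\le\omega(N|x-x'|),\qquad x,x'\in\R.
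\]
\end{proposition}

\begin{proof}
In this proof, constants depend only on $J$, and $S$ always exceeds a large constant. Put
\[
y=\lfloor\sqrt{\log S}\rfloor,\qquad M=M(S)=y!=S^{o(1)},\qquad\Delta(S)=(\log S)^{-\eta/2}.
\]
The function $\Delta$ is decreasing, and
\begin{equation}\label{eq:sum}
\sum_{i\ge0}\Delta\big(S^{(4/3)^i}\big)\le C\Delta(S).
\end{equation}

\medskip\noindent\emph{Step 1: One increment.} Let $n\ge N$ and $m\ge S^{1/2}$ be integers, and let $x\in n^{-1}\Z$. We claim that
\begin{equation}\label{eq:step}
\Big|h\Big(x\pm\frac1{nmM}\Big)-h(x)\Big|\le C\Delta(S).
\end{equation}
Apply~\eqref{eq:wiener} to $G(t)=h(x\pm t/(nmM))-h(x)$. If $\num(a)\le y$, then $\num(a)$ divides $M$, so $n'=nmM/|a|$ is an integer multiple of $nm$. In particular, $x\in(n')^{-1}\Z$. Since $G(0)=0$ and $\sum_j\psi_i(j)=0$, the inner sum in~\eqref{eq:wiener} is bounded by $d_{n'}(h)\le1/m$. The terms with $\num(a)>y$ contribute $O(y^{-\eta})$. This proves~\eqref{eq:step}.

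\medskip\noindent\emph{Step 2: Two rational points.} Let $Q\ge2N$, and let $x,x'$ be rationals with denominators at most $Q$ such that $Q|x-x'|\le1/S$. We claim that
\begin{equation}\label{eq:two}
|h(x)-h(x')|\le C\Delta(S).
\end{equation}
We may assume $x<x'$ and, by increasing $S$, that $d\coloneqq x'-x=1/(QS)$. Choose integers $n,n'\in(Q/2,Q]$ with $nx,n'x'\in\Z$, and put
\[
A=\frac1{nMd},\qquad B=\frac1{n'Md}.
\]
Both numbers lie in $[S/M,2S/M]$. The function $F(m)=m+B+AB/(m-A)$ has a critical point at $m_0=A+\sqrt{AB}$, and $F''\asymp1/A$ on $[m_0,m_0+A]$. As $m$ runs through the integers in $[m_0,m_0+C\sqrt A]$, with $C$ large, $F(m)$ increases by more than $1$, in steps of size $O(A^{-1/2})$. One of these values is therefore within $O(A^{-1/2})$ of an integer, which we write as $m+m'$. Then $m,m'\asymp A$, and
\[
1-\frac Am-\frac B{m'}=\frac{(m-A)(m'-B)-AB}{mm'}=O(A^{-3/2}).
\]
Now move the two points towards each other, setting
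\[
x_1=x+\frac1{nmM}=x+\frac{dA}m,\qquad x_1'=x'-\frac1{n'm'M}=x'-\frac{dB}{m'}.
\]
By~\eqref{eq:step}, each move changes $h$ by at most $C\Delta(S)$. The new points have denominators at most $Q_1=\max(nmM,n'm'M)$, where $2N\le Q_1\le C/d$, and
\[
Q_1|x_1-x_1'|\le CA^{-3/2}\le S^{-4/3}.
\]
So we can repeat the construction with $S^{4/3}$ in place of $S$, unless the points already coincide. The distance between the two points tends to zero. Uniform continuity and~\eqref{eq:sum} give~\eqref{eq:two}.

\medskip\noindent\emph{Step 3: A rational point and a real point.} Let $n\ge N$, $r\in n^{-1}\Z$ and $x\in\R$ satisfy $n|x-r|\le1/S$. We claim that
\begin{equation}\label{eq:real}
|h(x)-h(r)|\le C\Delta(S).
\end{equation}
Again we may assume $n|x-r|=1/S$. Put $n_1=n\lceil S/M\rceil M\in[nS,2nS]$, and let $r_1$ be obtained by moving $r$ towards $x$ by $1/n_1$. Then $|x-r_1|\le M/(nS^2)$. By Dirichlet's approximation theorem with $D=nS^{3/2}$, there is a fraction $r'=p/q$ with $q\le D$ and $|x-r'|\le1/(qD)$. We have
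\[
\max(n_1,q)\,|r_1-r'|\le\frac{DM}{nS^2}+\frac{n_1}D\le(M+2)S^{-1/2}\le S^{-1/3}.
\]
Steps 1 and 2 now give $|h(r')-h(r)|\le C\Delta(S)$. If $n'$ is the least multiple of $q$ with $n'\ge n$, then
\[
n'|x-r'|\le\frac{n+q}{qD}\le2S^{-3/2}\le S^{-4/3}.
\]
Iterating, we obtain rationals converging to $x$, and~\eqref{eq:real} follows from~\eqref{eq:sum}.

\medskip\noindent\emph{Step 4: Conclusion.} Let $N|x-x'|\le S^{-2}$. By Dirichlet's theorem, there are a multiple $n$ of $N$ with $N\le n\le SN$ and a point $r\in n^{-1}\Z$ such that $n|x-r|\le1/S$. Then $n|x'-r|\le2/S$. Two applications of~\eqref{eq:real} give $|h(x)-h(x')|\le C\Delta(S)$.
\end{proof}

\subsection{From continuity to smoothness}
Fix a Schwartz function $\rho$ whose Fourier transform $\hat\rho(\xi)=\int\rho(x)e(-\xi x)\,\dd x$ is supported in $(-\theta_1,\theta_1)$ and equals $1$ on $[-\theta_1/2,\theta_1/2]$. Put $\rho_N(x)=N\rho(Nx)$. We use the Littlewood--Paley decomposition
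\[
g=\sum_{j\ge0}g_j,\qquad g_0=g*\rho_1,\qquad g_j=g*(\rho_{2^j}-\rho_{2^{j-1}})\quad(j\ge1),
\]
and define
\[
\beta_j=\|g_j\|_\infty,\qquad\alpha=\liminf_{j\to\infty}\frac{-\log_2\beta_j}j.
\]
If $\alpha=\infty$, then $g\in C^\infty$ by Bernstein's inequality for band-limited functions. Theorem~\ref{theo:smooth} therefore follows from the next two lemmas.

\begin{lemma}
We have $\alpha>0$.
\end{lemma}

\begin{proof}
Let $h=g-g*\rho_N$ and $T(N)=\|h\|_\infty$. For $n\ge N$, the samples of $g*\rho_N$ on $n^{-1}\Z$ have spectrum in $(-\theta_1,\theta_1)$. Hence $d_n(h)=d_n(g)\le C_0/n$ by~\eqref{eq:gap2}, and Proposition~\ref{prop:modulus} applies to $h/(T(N)+C_0/N)$. For an integer $K\ge2$, we have $g-g*\rho_{KN}=h-h*\rho_{KN}$, so
\[
T(KN)\le\Big(T(N)+\frac{C_0}N\Big)\int|\rho(t)|\,\omega\Big(\frac{|t|}K\Big)\dd t.
\]
Fix $K$ so large that the integral is at most $1/2$. Then $T(K^l)=O(l2^{-l})$. Since $\beta_j\le2\|\rho\|_1T(N)$ whenever $N\le2^{j-2}$, the claim follows.
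\end{proof}

\begin{lemma}
The case $0<\alpha<\infty$ is impossible.
\end{lemma}

\begin{proof}
Suppose that $0<\alpha<\infty$. We rescale $g$ at well-chosen scales and points, and show that the limit both is and is not a polynomial.

\medskip\noindent\emph{Step 1: Scales.} We use P\'olya peaks. There are $j_i\to\infty$ and $\eps_i\to0$ such that
\begin{equation}\label{eq:peaks}
\beta_{j_i+l}\le\beta_{j_i}\,2^{-\alpha l+\eps_i|l|},\qquad l\ge-j_i.
\end{equation}
Indeed, the numbers $b_j=\log_2\beta_j+\alpha j$ satisfy $\limsup b_j/j=0$. Given $\eps>0$, take a large $k$ with $b_k\ge-\eps k/2$, and maximize $b_j-\eps|j-k|$ over $j$. A maximizer exists, tends to infinity with $k$, and satisfies~\eqref{eq:peaks} with $\eps_i=\eps$. Put $N_i=2^{j_i}$. Applying~\eqref{eq:peaks} to a fixed non-zero $\beta_j$ gives $\beta_{j_i}\ge cN_i^{-\alpha-1}$.

\medskip\noindent\emph{Step 2: Points.} Choose $x_i$ with $|g_{j_i}(x_i)|\ge\beta_{j_i}/2$. Along a subsequence, there are fractions $r_i=p_i/q_i$ with
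\begin{equation}\label{eq:centers}
|x_i-r_i|\le C/N_i,\qquad q_i=o(N_i).
\end{equation}
To see this, let $q_i'$ be the least denominator of a fraction within $1/N_i$ of $x_i$. If $\liminf q_i'/N_i=0$, we are done. Otherwise $q_i'>cN_i$. Dirichlet's theorem then gives $q_i\le cN_i$ with $|x_i-p_i/q_i|\le1/(cq_iN_i)$. This distance must exceed $1/N_i$, so $q_i<1/c$, and~\eqref{eq:centers} holds.

\medskip\noindent\emph{Step 3: The limit.} Put $H_{i,l}(t)=g_{j_i+l}(r_i+t/N_i)/\beta_{j_i}$. By~\eqref{eq:peaks} and Bernstein's inequality,
\[
\|H_{i,l}^{(m)}\|_\infty\le C_m2^{(m-\alpha)l+\eps_i|l|},\qquad m\ge0.
\]
Let $P_{i,l}$ be the Taylor polynomial of $H_{i,l}$ at $0$ of degree $m_l$, where $m_l=\lceil\alpha\rceil-1$ for $l>0$ and $m_l=\lfloor\alpha\rfloor$ for $l\le0$. Then
\begin{equation}\label{eq:taylor}
|H_{i,l}(t)-P_{i,l}(t)|\le C\,2^{-\alpha l+\eps_i|l|}\min\big\{|2^lt|^{m_l},\,|2^lt|^{m_l+1}\big\}.
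\end{equation}
For large $i$, the series $H_i=\sum_{l\ge-j_i}(H_{i,l}-P_{i,l})$ therefore converges locally uniformly, uniformly in $i$, and $|H_i(t)|\le C(1+|t|)^{\alpha+1}$. Moreover, $H_i(t)$ differs from $g(r_i+t/N_i)/\beta_{j_i}$ by a polynomial. By a diagonal argument, we may assume that each $H_{i,l}$ converges locally uniformly with all its derivatives. Then $H_i$ converges locally uniformly to a function $H$. Summing the limiting form of~\eqref{eq:taylor} over $l$ gives
\begin{equation}\label{eq:H}
H(0)=0,\qquad|H(t)|\le C|t|^\alpha\big(1+\big|\log|t|\big|\big).
\end{equation}

The function $H$ is not a polynomial. Indeed, convolution with $\rho_1-\rho_{1/2}$ annihilates polynomials and sends $H_i$ to $H_{i,0}$, and $\lim_iH_{i,0}\not\equiv0$ by~\eqref{eq:centers}.

Given $s>0$, choose multiples $n_i$ of $q_i$ with $N_i/n_i\to s$, which is possible by~\eqref{eq:centers}. By~\eqref{eq:gap2} and the lower bound on $\beta_{j_i}$, we have $\sum_j\psi(j)H_i(jN_i/n_i)\to0$ for each $\psi\in\cT$. Hence
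\begin{equation}\label{eq:dilates}
\sum_j\psi(j)H(js)=0\qquad\text{for all }s>0,\ \psi\in\cT.
\end{equation}

\medskip\noindent\emph{Step 4: The Mellin transform.} Put $G_\pm(v)=\ee^{-\alpha v}(H(\ee^v)\pm H(-\ee^v))$. By~\eqref{eq:H}, $G_\pm(v)=O(1+|v|)$. By~\eqref{eq:dilates} and the reflection invariance of $\cT$,
\[
\sum_{j\ge1}(\psi(j)\pm\psi(-j))\,j^\alpha\,G_\pm(v+\log j)=0,\qquad v\in\R.
\]
Thus the tempered distribution $\hat G_\pm$ is annihilated by each of the smooth functions
\[
\xi\mapsto\sum_{j\ge1}(\psi(j)\pm\psi(-j))\,j^{\alpha+2\pi i\xi},\qquad\psi\in\cT.
\]
By Lemma~\ref{lem:power}, these functions have no common zero $\xi\ne0$. So $\hat G_\pm$ is supported at $0$, and $G_\pm$ is affine. In other words, $H(t)=(c_\pm+d_\pm\log|t|)|t|^\alpha$ for $\pm t>0$. By~\eqref{eq:dilates} with $s=1$ and Lemma~\ref{lem:power}, $H$ agrees with a polynomial on $\Z$. For a function of this form, that forces $H$ to be a monomial or zero. This contradicts Step 3.
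\end{proof}

\section{Proof of Theorem~\ref{theo:analytic}}\label{sec:analytic}

We localize with Gaussians, as in the description of analyticity by the Fourier--Bros--Iagolnitzer transform; see~\cite{sjostrand}.

\subsection{Localization}
Insert $w=e(-\theta)\,x/(1-x)$ into the hypothesis. Since $f$ is real, there are $\delta>0$ and a set $J$ as in~\eqref{eq:J} such that
\[
\sum_kf\Big(\frac kn\Big)\binom nkx^k(1-x)^{n-k}e(-k\theta)=O(\ee^{-cn}),
\]
uniformly for $x\in[a-3\delta,a+3\delta]\subset(0,1)$ and for $\theta$ within distance $\delta$ of $J$. We integrate this in $x$. Put
\[
p_{n,k}=(n+1)\int_{a-3\delta}^{a+3\delta}\binom nkx^k(1-x)^{n-k}\dd x,\qquad S_n(\theta)=\sum_kp_{n,k}\,f\Big(\frac kn\Big)e(-k\theta).
\]
Integration over all of $[0,1]$ would give $1$ in place of $p_{n,k}$, and the integrand is at most $\ee^{-2n(x-k/n)^2}$. Hence $0\le p_{n,k}\le1$, and $p_{n,k}=1+O(\ee^{-cn})$ for $|k/n-a|\le2\delta$. Also, $S_n=O(n)$ everywhere, and $S_n=O(\ee^{-cn})$ within distance $\delta$ of $J$.

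Fix a real smooth function $\vartheta$ supported in $[a-2\delta,a+2\delta]$ and equal to $1$ on $[a-\delta,a+\delta]$. For $N\in\N$, put
\[
W_N(x)=\vartheta(x)\,\ee^{-N(x-a)^2},\qquad f_N=W_Nf.
\]
In the rest of this section, $c$ is independent of $A$, $N$ and $n$. We have $\|\hat W_N\|_1\le\|\hat\vartheta\|_1$, and
\[
\int_{|\xi|\ge\delta n}|\hat W_N(\xi)|\,\dd\xi\le C_A\ee^{-cN}n^{-A},\qquad n\ge N.
\]
Indeed, for the Gaussian itself this integral is $O(\ee^{-cn^2/N})$, while each derivative of $(1-\vartheta(x))\ee^{-N(x-a)^2}$ has $L^1$ norm $O(\ee^{-\delta^2N/2})$. By Fourier inversion,
\[
\sum_kf_N\Big(\frac kn\Big)e(-k\theta)=\int\hat W_N(\xi)\,S_n\Big(\theta-\frac\xi n\Big)\dd\xi+O(\ee^{-cn}).
\]
It follows that, for every $A$,
\begin{equation}\label{eq:gapN}
\sup_{\theta\in J}\Big|\sum_kf_N\Big(\frac kn\Big)e(-k\theta)\Big|\le C_A\ee^{-cN}n^{-A},\qquad n\ge N\ge1.
\end{equation}
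Theorem~\ref{theo:smooth} shows that $f_1$ is smooth. Hence so is every $f_N$.

\subsection{Exponential decay}
Since $\theta_2<1/2$, we can fix $A\ge2$ with
\[
\sum_{m\ne0}\Big(\frac{\theta_2}{|m|-\theta_2}\Big)^A\le\frac12.
\]
Fix $K\ge1$ so large that every $\xi$ with $|\xi|\ge K$ can be written as $n\theta$ with $n\in\N$ and $\theta\in J$. Because $f_N$ is smooth, the quantity
\[
X_N=\sup_{|\xi|\ge KN}|\xi|^A|\hat f_N(\xi)|
\]
is finite. Let $\xi=n\theta$ with $|\xi|\ge KN$, so that $n\ge|\xi|\ge N$. By Poisson summation, the sum in~\eqref{eq:gapN} equals $n\sum_m\hat f_N(\xi+mn)$. For $m\ne0$, we have $|\xi+mn|\ge|\xi|(|m|-\theta_2)/\theta_2\ge KN$. Isolating the term $m=0$ therefore gives $X_N\le C\ee^{-cN}+X_N/2$. Hence $X_N\le C\ee^{-cN}$.

The entire functions
\[
F_N(t)=\ee^{N(t-a)^2}\int_{|\xi|<KN}\hat f_N(\xi)\,e(\xi t)\,\dd\xi
\]
thus satisfy $|F_N-f|\le C\ee^{-cN}$ on a fixed small real interval around $a$, and $|F_N|\le\ee^{CN}$ on the disk $|t-a|\le1$. By the two-constants theorem, $F_{N+1}-F_N$ is exponentially small in a fixed complex neighborhood of $a$. There $F_N$ converges uniformly to a holomorphic extension of $f$. \qed

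\section{Proofs: Growth and convergence}\label{sec:growth}

Fix $z\notin[0,1]$, and write $\varphi=\varphi_z$, $L(\lambda)=L_z(\lambda)$ and $V=V(z)$.

For entire functions $F_n$ that are $O(\ee^{Cn})$ on each compact set, we define their \emph{upper rate} by
\[
t\mapsto\lim_{\eps\downarrow0}\ \limsup_{n\to\infty}\ \sup_{|s-t|<\eps}\frac1n\log|F_n(s)|.
\]
By Hartogs' lemma, this is the upper semicontinuous regularization of $\limsup n^{-1}\log|F_n|$. It is subharmonic or identically $-\infty$, and it equals $\limsup n^{-1}\log|F_n|$ quasi-everywhere; see~\cite[Section~3.4]{ransford}.

\subsection{Geometry of the loops}
We begin with a local property of $\varphi$.
\begin{itemize}
\item[(L)] Every $t_0\notin\{z,x_z\}$ has arbitrarily small neighborhoods $O$ such that $O\cap\{\varphi<\varphi(t_0)\}$ is connected and dense in $O\cap\{\varphi\le\varphi(t_0)\}$. The point $x_z$ is a strict local minimum of $\varphi$.
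\end{itemize}
Outside $[0,1]$, this holds because $\nabla\varphi(t_0)\ne0$. Near a point of $(0,1)$, formula~\eqref{eq:grad} and $|\Im\zeta|<\pi$ give
\begin{equation}\label{eq:cone}
\operatorname{sgn}(y)\,\partial_y\varphi(x+iy)\ge c,\qquad y\ne0.
\end{equation}
Since $\varphi$ is strictly convex on $[0,1]$, small squares will do. Near $0$ and $1$, the derivative $\partial_x\varphi$ tends to $-\infty$ and $+\infty$ respectively, while $|\partial_y\varphi|\le2\pi$. Again small squares will do.

\begin{lemma}\label{lem:geometry}
The loop $L(0)$ is bounded, and the following hold.
\begin{itemize}
\item[(a)] If $0<\lambda\le V$, then every neighborhood of $\overline{L(\lambda)}\cup\{x_z\}$ contains $L(\lambda')$ for some $\lambda'<\lambda$.
\item[(b)] If $0<\lambda<V$ and $a\in(x_z,1)$ satisfies $\varphi(a)=-\lambda$, then $|\Im t|\le C(a-\Re t)$ for all $t\in L(\lambda)$.
\end{itemize}
\end{lemma}

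\begin{proof}
Suppose that $\lambda>0$ and that $L(\lambda)$ is bounded. By (L), the compact set $\overline{L(\lambda)}\cup\{x_z\}$ is relatively open in $\{\varphi\le-\lambda\}$. So it has arbitrarily small neighborhoods on whose boundary $\varphi>-\lambda$. This proves (a) for this $\lambda$.

Since $\nabla\varphi$ has a non-zero limit at infinity, there is $R$ such that from every point with $|t|\ge R$ there is a ray along which $\varphi$ decreases. Hence every bounded $L(\lambda)$ lies in $\{|t|<R\}$. The values of $\lambda$ for which $L(\lambda)$ is bounded therefore form a closed interval $[\lambda_0,V]$. By the previous paragraph, $\lambda_0=0$.

For (b), note that $y\mapsto\varphi(a+iy)$ is concave on each half-line, by~\eqref{eq:grad}. If $\varphi(a+iy)\le-\lambda=\varphi(a)$ for some $y\ne0$, then $\varphi\le-\lambda$ on the whole vertical ray beyond $a+iy$. Such a point cannot belong to the bounded set $L(0)$, which contains $\overline{L(\lambda)}$. So $\overline{L(\lambda)}$ meets the line $\Re t=a$ only at $a$, and otherwise lies to its left. By compactness, it remains to prove the inequality near $a$. There it follows from~\eqref{eq:cone} and convexity, which give $\varphi(x+iy)\ge-\lambda-\varphi'(a)(a-x)+c|y|$.
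\end{proof}

Suppose that $f$ extends to $L(\lambda)\ne\varnothing$. Call $t_0\in\partial L(\lambda)$ \emph{regular} if some holomorphic function on a disk centered at $t_0$ agrees with $f$ at all points of the disk that belong to $L(\lambda)\cup[0,1]$. If every boundary point is regular, then $f$ extends to a neighborhood of $\overline{L(\lambda)}$. Indeed, after the disks are shrunk by a factor of three, the local extensions agree on overlaps by the identity theorem.

\subsection{The contour integral and the upper bound}\label{subsec:contour}
The kernel
\[
K_n(t)=\frac{n!\,(z-1)^n\,\ee^{n\zeta t}}{n^n\prod_{k=0}^n(t-k/n)}
\]
has residue $b_{n,k}=\binom nkz^k(1-z)^{n-k}$ at the node $k/n$, and $|b_{n,k}|\le\ee^{-n\varphi(k/n)}$. Comparing $\sum_k\log|t-k/n|$ with $nu(t)$ gives the following estimates on bounded sets.
\begin{itemize}
\item[(K1)] We have $|K_n(t)|\le n^C\ee^{-n\varphi(t)}$ at distance at least $c/n$ from the nodes. At a fixed positive distance from $[0,1]$, the factor $n^C$ can be replaced by $C\sqrt n$.
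\item[(K2)] The entire functions $1/K_n(t)$ and $1/((t-k/n)K_n(t))$ are $O(n^C\ee^{n\varphi(t)})$.
\end{itemize}

Let $\lambda=\lambda_f(z)$ and $\mu>\lambda$. Choose a finite union $P\subset L(\lambda)$ of closed squares of a grid, with no horizontal edge on $\R$, whose interior contains the compact set $\{t\in L(\lambda):\varphi(t)\le-\mu\}$. If $\lambda=V$, take $P=\varnothing$. Let $P_n$ be a horizontal translate of $P$ by $O(1/n)$ whose boundary stays at distance $c/n$ from the nodes. For large $n$, we have $\varphi>-\mu$ on $\partial P_n$ and at all nodes outside $P_n$. For entire $h$, the residue theorem gives
\begin{equation}\label{eq:contour}
B_n(fh)(z)=\frac1{2\pi i}\oint_{\partial P_n}f(t)h(t)K_n(t)\,\dd t+\sum_{k/n\notin P_n}b_{n,k}\,f\Big(\frac kn\Big)h\Big(\frac kn\Big).
\end{equation}
With $h=1$, we obtain $|B_nf(z)|\le n^C\ee^{n\mu}$. Letting $\mu\downarrow\lambda$ proves~\eqref{eq:main}.

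\subsection{The lower bound: Proof of Theorem~\ref{theo:main}}
Let $U$ be the upper rate of the polynomials $B_nf$. Since $U=\limsup n^{-1}\log|B_nf|$ quasi-everywhere, the next proposition completes the proof of Theorem~\ref{theo:main}.

\begin{proposition}\label{prop:lower}
For every $z\notin[0,1]$, we have $\lambda_f(z)\le\max\{U(z),0\}$.
\end{proposition}

\begin{proof}
Put $\lambda=\lambda_f(z)$, and suppose that $\lambda>0$ and $U(z)<\lambda$. We shall show that $f$ extends to a neighborhood of $\overline{L(\lambda)}\cup\{x_z\}$. By Lemma~\ref{lem:geometry}(a), this contradicts the minimality of $\lambda$. Define
\[
E_n(\tau)=\sum_kb_{n,k}\,f\Big(\frac kn\Big)\ee^{k\tau}=(1-z)^n\,\Phi_n\Big(\frac{z\ee^\tau}{1-z}\Big).
\]
For small $\tau$, this equals $(1-z+z\ee^\tau)^nB_nf\big(z\ee^\tau/(1-z+z\ee^\tau)\big)$. Hence there are $\eps>0$ and $\lambda'\in(0,\lambda)$ such that
\begin{equation}\label{eq:small}
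|E_n(\tau)|\le\ee^{n\lambda'}\qquad\text{for }|\tau|\le\eps\text{ and large }n.
\end{equation}
If $\lambda=V$, then~\eqref{eq:small} gives the hypothesis of Theorem~\ref{theo:analytic} at $w_0=z/(1-z)$. So $f$ is analytic at $x_z$, as required. From now on, let $\lambda<V$. We show that every $t_0\in\partial L(\lambda)$ is regular.

\medskip\noindent\emph{Case 1: $t_0\notin[0,1]$.} We follow the classical treatment of interpolation series (see~\cite{walsh}), using the entire functions
\[
Q_n(t)=\frac1{K_n(t)}\sum_k\frac{b_{n,k}f(k/n)}{t-k/n}.
\]
For $t\notin\partial P_n$, the residue theorem gives
\[
Q_n(t)-f(t)\mathbf 1_{P_n}(t)=\frac1{K_n(t)}\bigg(\frac1{2\pi i}\oint_{\partial P_n}\frac{f(s)K_n(s)}{t-s}\,\dd s+\sum_{k/n\notin P_n}\frac{b_{n,k}f(k/n)}{t-k/n}\bigg).
\]
By (K1) and (K2), this is $O(n^C\ee^{n(\varphi(t)+\mu)})$, locally uniformly outside $\partial P$. Let $Y$ be the upper rate of $Q_{n+1}-Q_n$. Then $Y\le\varphi+\mu$ outside $\partial P$, and hence everywhere by subharmonicity. Letting $\mu\downarrow\lambda$, we find that
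\[
Y\le\varphi+\lambda\ \text{ on }\C,\qquad Q_n\to f\ \text{ on }L(\lambda).
\]
Next, for $\Re t>1$,
\[
K_n(t)Q_n(t)=n\int_0^\eps\ee^{-n\tau t}E_n(\tau)\,\dd\tau+\sum_kb_{n,k}\,f\Big(\frac kn\Big)\frac{\ee^{-n\eps(t-k/n)}}{t-k/n}.
\]
By~\eqref{eq:small} and $\sum_k|b_{n,k}|=\ee^{nV}$, this is $O(\ee^{n\lambda'})$ when $\Re t$ is large. There we have $Y\le\varphi+\lambda'$. The function $Y-\varphi-\lambda$ is non-positive and subharmonic (or identically $-\infty$) on the connected set $\C\setminus[0,1]$. The maximum principle gives
\begin{equation}\label{eq:strict}
Y<\varphi+\lambda\qquad\text{on }\C\setminus[0,1].
\end{equation}
In particular, $Y(t_0)<0$. On the open set $\{Y<0\}$, the sequence $Q_n$ converges locally uniformly. Hence $t_0$ is regular.

\medskip\noindent\emph{Case 2: $t_0\in\{0,1\}$.} By the symmetry $(t,z)\mapsto(1-t,1-z)$, we may take $t_0=1$. Let $\mathcal G$ be the Green function of $\C\setminus[0,1]$ with pole at infinity. By~\eqref{eq:strict} and the maximum principle, $Y-\varphi-\lambda\le-c\,\mathcal G$ on $\{\mathcal G\le1\}$.

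Consider a circle $|t-1|=s$ of small radius. On the arc $|\arg(t-1)|\le3\pi/4$, we have $\mathcal G\ge c\sqrt s$ and $\varphi+\lambda=O(s\log(1/s))$, so $Y<0$. On the rest of the circle, $\varphi+\lambda<0$ by~\eqref{eq:grad}, so again $Y<0$. Therefore $Y<0$ on the enclosed disk, where $Q_n$ converges to a holomorphic function. This function equals $f$ on $L(\lambda)$, and also at $1$ by continuity. Thus $t_0$ is regular.

\medskip\noindent\emph{Case 3: $t_0=a\in(0,1)$.} By symmetry, we may take $a>x_z$. Let $\kappa=\varphi'(a)>0$ be the derivative along the real axis. We shall carry the estimate~\eqref{eq:small} from $\tau=0$ to $\tau=\kappa$, where the largest weights sit near $a$. The argument is modeled on the proof of Kashiwara's watermelon theorem by Hopf's lemma; see~\cite{sjostrand}.

Let $\Psi$ be the upper rate of $\ee^{-n(\lambda+\tau a)}E_n(\tau)$. Then $\Psi(0)<0$ by~\eqref{eq:small}. By Lemma~\ref{lem:geometry}(b), there is an open sector $\Sigma$ around the positive axis, with vertex $0$, such that $\Re(\tau(t-a))\le0$ for all $\tau\in\Sigma$ and $t\in L(\lambda)\cup[0,a]$. For $x\in[a,1]$, the inequality $\varphi''\ge4$ gives
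\[
-\varphi(x)\le\lambda-\kappa(x-a)-2(x-a)^2.
\]
We apply~\eqref{eq:contour} with $h(t)=\ee^{n\tau(t-a)}$ and let $\mu\downarrow\lambda$. This yields
\begin{equation}\label{eq:Psi}
\Psi(\tau)\le\tfrac18\max\{\Re\tau-\kappa,0\}^2,\qquad\tau\in\Sigma.
\end{equation}
On the triangle $\Sigma\cap\{\Re\tau<\kappa\}$, the function $\Psi$ is non-positive, and it is negative near $0$. So it is negative throughout the triangle. Comparison with the harmonic measure of an arc in a half-disk centered at $\kappa$ gives $\Psi(\tau)\le-c(\kappa-\Re\tau)$ for $\tau$ in the triangle and close to $\kappa$. Together with~\eqref{eq:Psi}, the sub-mean value inequality on a circle of small radius $s$ shows that
\[
\Psi(\kappa)\le-\frac{cs}\pi+\frac{s^2}8<0.
\]

Put $w_0=z\ee^\kappa/(1-z)$. From~\eqref{eq:phireal}, one computes
\[
\frac{|w_0|}{1+|w_0|}=a,\qquad|1-z|\,(1+|w_0|)=\ee^{\lambda+\kappa a}.
\]
Hence $\Psi(\kappa)<0$ is precisely the hypothesis of Theorem~\ref{theo:analytic} at $w_0$, and $f$ is real analytic at $a$. By (L) and the identity theorem, its local extension agrees near $a$ with the extension to $L(\lambda)$. So $a$ is regular.
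\end{proof}

\subsection{The domain of convergence: Proof of Corollary~\ref{cor:domain}}
Clearly (i) implies (ii). If (ii) holds, then $U\le0$ on $\Omega$, and (iii) follows from Proposition~\ref{prop:lower}.

Assume (iii), fix $z\in\Omega$, and write $L=L_z$. For $z'$ and $t$ near $z$,
\begin{equation}\label{eq:saddle}
\varphi_{z'}(t)=\Re\frac{(t-z')^2}{2z'(1-z')}+O(|t-z'|^3).
\end{equation}
So near $z$ the set $\{\varphi<0\}$ consists of two opposite valleys. They cannot both belong to $L$, since a closed curve in $L\cup\{z\}$ would then surround points where $\varphi>0$, against the maximum principle. If neither belonged to $L$, then by (L) we could surround $\overline L$ by a contour on which $\varphi>0$. Formula~\eqref{eq:contour} for the constant function would give $B_n1(z)\to0$, which is false. Hence exactly one valley belongs to $L$.

We claim that every $t_0\in\partial L$ is regular. Join $x_z$ to $t_0$ by a path that lies in $L$ except for its endpoint. If $t_0\ne z$, we use
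\[
\varphi_{z'}(t)-\varphi_z(t)=-\Re\big((\zeta'-\zeta)(t-z)\big)+O(|\zeta'-\zeta|^2),\qquad\zeta'=\log\frac{z'}{z'-1},
\]
and choose $z'\in\Omega$ close to $z$ such that this difference is negative on a fixed neighborhood of $t_0$. If $t_0=z$, we let the path end along the axis of the valley, take $z'$ slightly beyond $z$ on this axis, and use~\eqref{eq:saddle}. In both cases $\varphi_{z'}<0$ on the whole path, so the path lies in $L_{z'}$. By (iii), $f$ continues along the path through $t_0$. Since $t_0$ has small neighborhoods whose intersection with $L$ is connected, $t_0$ is regular.

Thus $f$ extends to a neighborhood of $\overline L$. Let $\ell$ be a short segment through $z$, perpendicular to the axis of the valleys, on which $\varphi(t)\ge c|t-z|^2$. Take a thin polygonal neighborhood of $\overline L$, cut it along $\ell$, and discard the piece near $z$ that meets the opposite valley. Call the result $P$. By (L), $\varphi$ is bounded below by a positive constant on $\partial P\setminus\ell$ and on $[0,1]\setminus P$. We apply the residue formula~\eqref{eq:contour}, with this $P$, to the function $f-f(z)$. By (K1), and allowing for the translation by $O(1/n)$,
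\[
|B_nf(z)-f(z)|\le C\sqrt n\int_\ell\Big(|t-z|+\frac1n\Big)\ee^{-cn|t-z|^2}|\dd t|+O(\ee^{-cn}).
\]
The right-hand side tends to zero, which proves (i). \qed

\end{document}
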